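# Twisting procedures come from units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko, Shadrin and Vallette proved that homotopy algebras over a quadratic operad can be twisted by Maurer–Cartan elements when the Koszul dual operad admits a unit, and they proposed the converse as a heuristic principle. We prove the converse and we remove the quadratic hypothesis. The main step is that every non-degenerate twisting procedure on a connected dg operad lifts to its minimal model, where it becomes a gauge action. For a connected operad in vector spaces, Koszul or not, this classifies the non-degenerate twisting procedures of its homotopy algebras: they correspond to the nonzero Lie brackets which act by derivations. We show by an example that this linear criterion fails for non-formal operads.

## Introduction

Twisting a differential graded Lie algebra by a solution of the Maurer–Cartan equation is the algebraic way of moving a base point. It plays this role in rational homotopy theory and in deformation theory. For a shifted $L_\infty$-algebra, the equation and the twisted operations are
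$$da+\sum_{n\ge2}\tfrac1{n!}\,\ell_n(a^n)=0\ ,\qquad \ell_n^a=\sum_{k\ge0}\tfrac1{k!}\,\ell_{k+n}(a^k,-,\dots,-)\ .$$
Similar formulas exist for homotopy associative and homotopy Gerstenhaber algebras.

Which types of algebras have such formulas? V. Dotsenko, S. Shadrin and B. Vallette [DSV18, §3.6] gave a sufficient condition for a quadratic operad $\mathcal P$. If the Koszul dual operad $\mathcal P^!$ is *extendable*, that is if a unit can be adjoined to it, then the arity $0$ part of a gauge group twists $\mathcal P_\infty$-algebras. The converse appears as a heuristic statement in [DSV18] and in the book [DSV23], and extendability is taken there as the definition of twistability. Their negative examples therefore show that one particular construction is unavailable.

Another approach uses the operadic twisting $\mathrm{Tw}$ of T. Willwacher [Wil15]. V. Dolgushev and T. Willwacher [DW15] showed that it is a comonad, and that algebras over its coalgebras can be twisted. The closest work to ours is that of G. Laplante-Anfossi, A. Petr and V. Shende [LPS24, LPS25]. They describe $\mathrm{Tw}$-coalgebras in terms of operads whose differential is affine in a curvature element, and they deduce that $\mathcal P_\infty$ is a $\mathrm{Tw}$-coalgebra when $\mathcal P^!$ is extendable. N. de Kleijn and F. Wierstra [dKW23] gave a sufficient condition over arbitrary rings. To our knowledge, neither the necessity of the unit nor the case of minimal models of non-Koszul operads has been settled. The difficulty is that a twisting procedure is a strict structure, while the generators and the differential of a minimal model are usually unknown.

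We start from a definition which mentions neither units nor $L_\infty$-algebras. A twisting procedure consists of an equation $da+\cdots=0$ and of universal formulas for a twisted algebra, such that twisting by $a$ and then by $b$ is twisting by $a+b$. It is non-degenerate when no natural change of variable turns the equation into $da=0$.

Our main result (Theorems 3.4 and 4.2) concerns an arbitrary connected dg operad. *If one of its models admits a non-degenerate twisting procedure, then so does its minimal model. This happens if and only if its Koszul dual homotopy cooperad admits a non-trivial unital extension. Every non-degenerate twisting procedure on the minimal model is the gauge action attached to such an extension.* Without the connectivity assumption, the criterion holds with a cofibrant model in place of the minimal one. For quadratic operads, we obtain the converse of the theorem of Dotsenko–Shadrin–Vallette, with their own notion of extendability (Theorem 4.7).

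For an operad with zero differential, the criterion becomes linear algebra: the operad has to contain a nonzero bracket which acts by derivations (Theorem 4.5). For connected operads in vector spaces, these brackets classify the non-degenerate twisting procedures on the minimal model (Theorem 4.6). This applies for instance to every non-abelian variety of Lie algebras and every non-commutative variety of associative algebras.

One could hope that, for a general dg operad, it is enough to find such a bracket in homology, or at least a section of the counit $\mathrm{Tw}\,\mathcal P\to\mathcal P$. We disprove both statements (Theorem 5.1).

**Layout.** Section 1 defines twisting procedures and reduces them to infinitesimal data. Section 2 relates these data to unital extensions and gauge actions. Section 3 contains the transfer to minimal models. Section 4 gives the criteria and the classification, and Section 5 treats examples.

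**Conventions.** We work over a field $\Bbbk$ of characteristic $0$, with homological degrees and the notation of [LV12]. Operads are symmetric and, unless stated otherwise, trivial in arity $0$. Their inputs are labelled by finite sets. Complete algebras $A=F_0A\supset F_1A\supset\cdots$ are understood as in [DSV18].

We use shifted degrees: Maurer–Cartan elements have degree $0$, and brackets are symmetric of degree $-1$. An *ordinary* operad is an operad in vector spaces, suspended so that its arity $n$ part lies in degree $1-n$. Its symmetric brackets are the skew-symmetric brackets of the unsuspended operad.

A dg operad $\mathcal O$ is *connected* when $H(\mathcal O(1))=\Bbbk\,\mathrm{id}$. A quasi-free operad $(\mathcal T(E),d)$ is *minimal* when $E$ lies in arities $\ge2$ and $d(E)$ is decomposable. We use the following facts from [Mar96, MSS02]:

- Every connected dg operad has a minimal model, whose isomorphism class depends only on its quasi-isomorphism type.
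- Every quasi-isomorphism between minimal operads is an isomorphism.
- The arity $n$ part of the minimal model of an ordinary operad lies in degrees $\ge1-n$.

## 1. Twisting procedures

### 1.1. Definition

**Definition 1.1 (Twisting procedure).** A *twisting procedure* on a dg operad $\mathcal O$ consists of series
$$\Phi(\alpha)=\sum_{k\ge2}\tfrac1{k!}\Phi_k(\alpha^k),\qquad m(\alpha)=\sum_{k\ge1}\tfrac1{k!}m_k(\alpha^k,-),\qquad \nu^\alpha=\nu+\sum_{k\ge1}\tfrac1{k!}t_k(\nu)(\alpha^k,-,\dots,-)\ .$$
Here $\Phi_k\in\mathcal O(k)$ and $m_k\in\mathcal O(k+1)$ have degree $-1$, the maps $t_k:\mathcal O(n)\to\mathcal O(k+n)$ are linear of degree $0$, and all coefficients are symmetric in their first $k$ inputs.

An element $a\in F_1A_0$ of a complete $\mathcal O$-algebra is *Maurer–Cartan* when $da+\Phi(a)=0$. For every such pair $(A,a)$, we require the following.

- **(T1)** The operator $d^a=d+m(a)$ and the operations $\nu^a$ form an $\mathcal O$-algebra $A^a$.
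- **(T2)** If $b$ is Maurer–Cartan in $A^a$, then $a+b$ is Maurer–Cartan in $A$.
- **(T3)** In this case, $(A^a)^b=A^{a+b}$.

The operation $\Phi_2$ is the *bracket* of the procedure. The procedure is *non-degenerate* when its bracket is not a boundary.

Section 1.3 justifies this notion of degeneracy, and shows that nothing is gained by replacing $a+b$ with another associative law.

### 1.2. Infinitesimal description

Let $\ell\in\mathcal O(2)$ be symmetric of degree $-1$. For $\nu\in\mathcal O(I)$ and a new label $p$, we put
$$\mathrm{ad}_p\,\nu:=\ell(p,\nu)-(-1)^{|\nu|}\sum_{i\in I}\nu\circ_i\ell(p,i)\ \in\ \mathcal O(I\sqcup p)\ .$$
This is a degree $-1$ derivation of the partial compositions.

**Definition 1.2 (Infinitesimal twisting).** An *infinitesimal twisting* of $\mathcal O$ is a symmetric cycle $\ell\in\mathcal O(2)$ of degree $-1$, together with degree $0$ maps $\partial_p:\mathcal O(I)\to\mathcal O(I\sqcup p)$ compatible with relabelling, such that:

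- **(I1)** $\partial_p(\nu\circ_i\omega)=\partial_p\nu\circ_i\omega+\nu\circ_i\partial_p\omega$;
- **(I2)** $\partial_p\partial_q=\partial_q\partial_p$;
- **(I3)** $\partial_p\ell$ is symmetric in its three inputs;
- **(I4)** $\partial_pd-d\partial_p=\mathrm{ad}_p$.

A *morphism* is a morphism of dg operads which preserves $\ell$ and commutes with $\partial$.

Assume (I1)–(I3), and write $\partial_S=\prod_{p\in S}\partial_p$. The operations $\partial_S\ell$ are fully symmetric; we denote them by $\ell_I\in\mathcal O(I)$ or $\ell_n$. For $\nu\in\mathcal O(I)$ and $S$ disjoint from $I$, set
$$R_S(\nu):=\sum_{\emptyset\ne T\subset S}\Big(\ell_{T\sqcup *}\circ_*\partial_{S\setminus T}\nu-(-1)^{|\nu|}\sum_{i\in I}\partial_{S\setminus T}\nu\circ_i\ell_{T\sqcup i}\Big)-(-1)^{|\nu|}\sum_{\substack{T\subset S\\|T|\ge2}}\partial_{(S\setminus T)\sqcup *}\nu\circ_*\ell_T\ .$$
In $R_{S\sqcup p}(\nu)$, the terms where $p$ is an input of a displayed binary bracket add up to $\mathrm{ad}_p\partial_S\nu$. The other terms are those produced by the Leibniz rule in $\partial_pR_S(\nu)$. Hence
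$$R_{S\sqcup p}(\nu)=\partial_pR_S(\nu)+\mathrm{ad}_p\,\partial_S\nu\ .\tag{1}$$
When (I4) also holds, induction on $|S|$ gives
$$\partial_S\,d\nu=d\,\partial_S\nu+R_S(\nu)\ .\tag{2}$$
For $\nu=\ell$, this is the relation of shifted $L_\infty$-algebras:
$$d\ell_I=-\sum_{T\subsetneq I,\ |T|\ge2}\ell_{(I\setminus T)\sqcup *}\circ_*\ell_T\ .\tag{3}$$

The next statement is a variant of the description of $\mathrm{Tw}$-coalgebras in [LPS25]. We prove it because Definition 1.1 assumes no relation among the $\Phi_k$.

**Proposition 1.3.** *The formulas $\Phi_k=\ell_k$, $m_k=\ell_{k+1}$ and $t_k=\partial_{\{1,\dots,k\}}$ define a bijection from infinitesimal twistings to twisting procedures. Moreover, (T1) and (T2) alone imply that $\ell=\Phi_2$ is a cycle and that $\partial=t_1$ satisfies (I1) and (I4).*

*Proof.* Start with an infinitesimal twisting, and put $\theta(a)=da+\Phi(a)$ for any $a\in F_1A_0$. By (I1), the map $\nu\mapsto\nu^a$ is a morphism of graded operads. Inserting $a$ at the inputs $S$ of (2) and summing gives
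$$(d\nu)^a=[d^a,\nu^a]-(-1)^{|\nu|}(\partial_*\nu)^a\circ_*\theta(a)\ .\tag{4}$$
When $\theta(a)=0$, Relation (3) gives $(d^a)^2=0$, as in any $L_\infty$-algebra. This proves (T1). The binomial formula gives (T3), as well as
$$\theta(a+b)=\theta(a)+d^ab+\sum_{k\ge2}\tfrac1{k!}\ell_k^a(b^k)\ ,$$
which implies (T2).

Conversely, start with a twisting procedure. Let $B_{r,s}$ be the free graded $\mathcal O$-algebra on degree $0$ elements $a,b,x_1,x_2,\dots$, modulo the monomials of degree $>r$ in $a$ or $>s$ in $b$. We filter it by the total degree in $a$ and $b$. Its differentials will extend that of $\mathcal O$ and satisfy $dx_i=0$.

In $B_{1,0}$ with $da=0$, the element $a$ is Maurer–Cartan. Evaluating (T1) on the $x_i$ shows that $\partial=t_1$ is equivariant and satisfies (I1), that $dm_1=0$, and that (I4) holds with $m_1$ in place of $\ell$.

We can therefore put $da=0$ and $db=-m_1(a,b)$ on $B_{1,1}$. Then $b$ is Maurer–Cartan in $B_{1,1}^a$, and (T2) reads $m_1=\Phi_2=:\ell$. The terms of (T3) which are bilinear in $a$ and $b$ read $\partial_p\partial_q\nu=t_2(\nu)$ and $\partial_p\ell=m_2$. The symmetry of $t_2$ and $m_2$ gives (I2) and (I3).

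It remains to see that the procedure is given by the stated formulas. Let $k\ge2$, and suppose that this is known for $t_j,m_j$ with $j<k$, and for $\Phi_j$ with $j\le k$. On $B_{r,1}$, put
$$da=-\sum_{j\ge2}\tfrac1{j!}\ell_j(a^j)\ ,\qquad db=-\sum_{j\ge1}\tfrac1{j!}\ell_{j+1}(a^j,b)\ .$$
Relation (3) gives $d^2a=0$, and $d^2b=0$ is its linearisation.

For $r=k-1$, the element $a$ is Maurer–Cartan, and so is $b$ in the twisted algebra. The part of (T3) of bidegree $(k-1,1)$ gives $t_k=t_{k-1}t_1$ and $m_k=t_{k-1}(\ell)=\ell_{k+1}$. Both elements are then Maurer–Cartan for $r=k$ too. The part of (T2) of bidegree $(k,1)$ gives $\Phi_{k+1}=\ell_{k+1}$. ∎

**Remark 1.4.** By (3) and (2), a twisting procedure makes $\mathcal O$ an operad under the shifted $L_\infty$-operad $\mathcal{SL}_\infty$, and $\nu\mapsto\nu^\alpha$ is a $\mathrm{Tw}$-coalgebra structure. Conversely, every $\mathrm{Tw}$-coalgebra has a twisting procedure [DW15]. So the results below can also be read as statements about $\mathrm{Tw}$-coalgebras.

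### 1.3. Changes of variable

The next proof is an operadic form of the linearisation of a homological vector field by the exponential map of an invariant connection, see [SSX22].

**Proposition 1.5.** *A twisting procedure is degenerate if and only if there is a degree $0$ series $g(\alpha)=\alpha+\sum_{k\ge2}\frac1{k!}g_k(\alpha^k)$ such that, in every complete algebra, $g(c)$ is Maurer–Cartan exactly when $dc=0$.*

*Proof.* If $g$ exists, the free algebra on a cycle $c$, modulo cubic terms, shows that $\ell=-dg_2$.

Conversely, let $\ell=dh$ with $h$ symmetric. Solve
$$a''=-h^a(a',a')\ ,\qquad a(0)=0\ ,\qquad a'(0)=c$$
as a power series in $t$. The coefficient of $t^k$ is a universal operation evaluated on $c^k$, so we may put $g(c)=a(1)$. The function $y=\theta(a)$ satisfies $y'=d^aa'$ and $y''=d^aa''+\ell^a(a',a')$. Formula (4) for $\nu=h$ turns this into
$$y''=-2h^a(y',a')-(\partial_*h)^a(y,a',a')\ ,\qquad y(0)=0\ ,\qquad y'(0)=dc\ .$$
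This equation is linear in $y$, and its coefficients raise the filtration. Hence $y(1)$ is the image of $dc$ under an invertible operator. ∎

**Proposition 1.6.** *Suppose that $\mathcal O$ satisfies Definition 1.1 with $a+b$ replaced by a universal degree $0$ series $a*b=a+b+\cdots$, whose other terms contain both variables. Suppose that this law is associative: $\varphi_a\circ\varphi^a_b=\varphi_{a*b}$, where $\varphi_a$ is the formal series $a*-$ of $A$, and $\varphi_b^a$ is the formal series $b*-$ of $A^a$. Then there is a quasi-isomorphism $\mathcal O\to\mathcal O'$ and a twisting procedure on $\mathcal O'$ whose bracket differs from $\Phi_2$ by a boundary.*

*Proof.* Let $\mathcal O'$ be obtained by freely adjoining symmetric degree $0$ operations $f_n$, for $n\ge2$, and their differentials. The inclusion of $\mathcal O$ is a quasi-isomorphism. An $\mathcal O'$-algebra is a pair $(A,f)$, where $A$ is an $\mathcal O$-algebra and $f(c)=c+\sum\frac1{n!}f_n(c^n)$ is an arbitrary formal series.

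We declare $f(a)$ to be Maurer–Cartan in $(A,f)$ when $a$ is Maurer–Cartan in $A$. We have $d(f(a))=(df)(a)+f'(a)(da)$, where the derivative $f'(a)$ is invertible. So this condition is a Maurer–Cartan equation for $f(a)$, with nonlinear part $f'(a)\Phi(a)-(df)(a)$. Its bracket is $\Phi_2-df_2$.

Let $B$ be an $\mathcal O$-algebra, and let $h$ be a series with no constant term and with invertible linear part $g$. Denote by $N(B,h)$ the $\mathcal O'$-algebra formed by the transport of $B$ along $g$ and by the series $h\circ g^{-1}$. We put
$$(A,f)^{f(a)}:=N\big(A^a,\ f\circ\varphi_a-f(a)\big)\ .$$
This structure is given by universal series in $f(a)$, since $da$ can be replaced by $-\Phi(a)$ wherever it occurs. Its Maurer–Cartan elements are the $f(a*b)-f(a)$ with $b$ Maurer–Cartan in $A^a$, which gives (T2).

The construction $N$ is unchanged by transport along linear isomorphisms. So a second twist yields
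$$N\big((A^a)^b,\ f\circ\varphi_a\circ\varphi^a_b-f(a*b)\big)=(A,f)^{f(a*b)}\ ,$$
which gives (T3). ∎

## 2. Unital extensions and gauge action

The differential of a quasi-free operad $\mathcal M=(\mathcal T(E),d)$ amounts to a homotopy cooperad structure on $sE$. When $\mathcal M$ is the minimal model of $\mathcal P$, this is the *Koszul dual homotopy cooperad* of $\mathcal P$. We describe its unital extensions through their cobar constructions, which avoids finiteness assumptions.

**Definition 2.1 (Unital extension).** Let $\ell\in E(2)$ have degree $-1$, and let $\partial_p:E(I)\to E(I\sqcup p)$ be degree $0$ maps compatible with relabelling. Adjoin to $\mathcal M$ two generators of degree $-1$, namely $\theta$ in arity $0$ and $\delta$ in arity $1$. Consider the derivation
$$D\theta=-\delta\circ\theta\ ,\qquad D\delta=-\delta\circ\delta-\ell\circ_1\theta\ ,\qquad De=de-[\delta,e]+(-1)^{|e|}\,\partial_*e\circ_*\theta\ .$$
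The pair $(\ell,\partial)$ is a *unital extension* of $(\mathcal T(E),d)$ when $D^2=0$. It is *non-trivial* when $\ell$ is not a boundary of $\mathcal M$.

In the dual homotopy operad, $\delta$ corresponds to the identity and $\theta$ to an arity $0$ operation $u$. The compositions with $u$ are the transposes of $\partial$ and $\ell$, and the higher compositions involving $u$ vanish.

Let for instance $\mathcal Q$ be a connected graded operad with finite-dimensional components, and let $\mathcal M=\Omega\mathcal Q^*$. A unital extension of $\mathcal M$ is exactly an operad structure on $\Bbbk u\oplus\mathcal Q$ extending that of $\mathcal Q$. Up to sign, $\ell$ is the linear form $\chi$ on $\mathcal Q(2)$ given by
$$\mu\circ_1u=\mu\circ_2u=\chi(\mu)\,\mathrm{id}\ .$$

A *curved structure* on a complete graded module $A$ is an operad morphism $\gamma:\mathcal T(\Bbbk\theta\oplus\Bbbk\delta\oplus E)\to\mathrm{end}_A$ such that $\gamma D=0$. This is the Maurer–Cartan equation of a convolution $L_\infty$-algebra [MV09]. Its solutions with $\gamma(\theta)=0$ are the $\mathcal M$-algebra structures, with differential $\gamma(\delta)$.

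An element $a\in F_1A_0$ defines the arity $0$ gauge parameter $\theta\mapsto a$. Differentiating $\gamma\mapsto\gamma D$ in the direction of this parameter gives a vector field, whose flow at time $1$ is the *gauge action* of $a$. For quadratic $D$, this is the action of [DSV18], up to the sign of $a$.

**Proposition 2.2.** *The pair $(\ell,\partial)$ is a unital extension if and only if it defines an infinitesimal twisting of $\mathcal M$, once $\partial$ is extended by (I1). In this case, the associated twisting procedure is the gauge action.*

*Proof.* The computation is of the same kind as in [LPS25]. On $\mathcal M\vee\theta$, write $D=D'-[\delta,-]$, where $D'\theta=0$ and $D'\nu=d\nu+(-1)^{|\nu|}\partial_*\nu\circ_*\theta$. Then $D^2=D'^2+[\ell\circ_1\theta,-]$ on $\mathcal M\vee\theta$, and $D^2\delta=-D'(\ell\circ_1\theta)$. Explicitly,
$$D^2\theta=\pm\ell(\theta,\theta)\ ,\qquad D^2\delta=-d\ell\circ_1\theta\pm(\partial\ell)(\theta,\theta,-)\ ,$$
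$$D^2e=(-1)^{|e|}\big(d\partial_*e-\partial_*de+\mathrm{ad}_*e\big)\circ_*\theta\ \pm\ (\partial\partial e)(\theta,\theta,-,\dots,-)\ .$$
Since $\theta$ is odd, inserting it at two inputs detects the part which is skew-symmetric in these inputs. So $D^2=0$ says that $\ell$ is a symmetric cycle, that (I3) holds, and that (I2) and (I4) hold on generators. The last two are identities between derivations, so they then hold everywhere.

The gauge vector field is $\dot\theta=\delta(a)$, $\dot\delta=\ell(a,-)$, $\dot e=\partial_*e\circ_*a$. Its integral curve through an $\mathcal M$-algebra is $\big(\theta(ta),d^{ta},e^{ta}\big)$. ∎

Unital extensions are thus the twisting procedures which are *linear* in the generators. It remains to show that every twisting procedure can be made linear.

## 3. Twisting minimal models

### 3.1. Attaching cells

The operad $\mathcal{SL}_\infty$ has the infinitesimal twisting $\partial_p\ell_I=\ell_{I\sqcup p}$. Indeed, the terms of $d\ell_{I\sqcup p}$ where $p$ is an input of a binary bracket add up to $-\mathrm{ad}_p\ell_I$, and the others add up to $\partial_pd\ell_I$. By (3), this is the initial operad with an infinitesimal twisting.

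For a graded $\mathbb S$-module $W$ which is trivial in arity $0$, we put
$$FW(I):=\bigoplus_{S\subset I}\partial_SW(I\setminus S)\ ,$$
where $\partial_S$ is a formal symbol. This is the free FI-module on $W$.

**Lemma 3.1.** *Let $\mathcal N$ have an infinitesimal twisting, and let $z:W\to\mathcal N$ be an equivariant degree $-1$ map with values in cycles. The formulas*
$$\partial_p(\partial_Sw)=\partial_{S\sqcup p}w\ ,\qquad d(\partial_Sw)=\partial_Sz(w)-R_S(w)\tag{5}$$
*make $\mathcal N'=\mathcal N\vee\mathcal T(FW)$ a dg operad with an infinitesimal twisting. The extensions to $\mathcal N'$ of a morphism $f:\mathcal N\to\mathcal O$ correspond to the equivariant degree $0$ maps $\varphi:W\to\mathcal O$ with $d\varphi=fz$.*

*Proof.* We extend $\partial$ and $d$ as derivations. Conditions (I1)–(I3) are clear, so (1) holds. It gives
$$(\partial_pd-d\partial_p)\,\partial_Sw=R_{S\sqcup p}(w)-\partial_pR_S(w)=\mathrm{ad}_p\,\partial_Sw\ ,$$
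which proves (I4). Since $d\ell=0$, we get
$$\partial_pd^2-d^2\partial_p=\mathrm{ad}_p\,d+d\,\mathrm{ad}_p=0\ .$$
Therefore $d^2\partial_Sw=\partial_S\,dz(w)=0$.

An extension of $f$ has to send $\partial_Sw$ to $\partial_S\varphi(w)$. This assignment commutes with $d$, by (5) and by Relation (2) in $\mathcal O$. ∎

We call *cellular* the union of a sequence of such attachments starting from $\mathcal{SL}_\infty$. A cellular operad is quasi-free on
$$E=\Lambda\oplus FW\ ,$$
where $\Lambda$ is spanned by the $\ell_I$ and $W$ is the sum of the attached modules. It is cofibrant, because $d(\partial_Sw)$ involves only earlier stages and the $\partial_Tw$ with $|T|<|S|$. By Proposition 2.2, it carries a unital extension.

**Proposition 3.2.** *Among dg operads with an infinitesimal twisting, the following properties hold.*

1. *Every object $\mathcal O$ receives a quasi-isomorphism from a cellular one.*
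2. *Morphisms from cellular objects lift along surjective quasi-isomorphisms.*

*Proof.* For (1), first attach to $\mathcal{SL}_\infty$ the $\mathbb S$-module of cycles of $\mathcal O$, with $z=0$. This makes the map to $\mathcal O$ surjective in homology. Given $f:\mathcal N_j\to\mathcal O$, attach next the $\mathbb S$-module of pairs $(z,y)$, where $z$ is a cycle of $\mathcal N_j$ and $f(z)=dy$. The map from the union is injective in homology.

For (2), let $\pi$ be a surjective quasi-isomorphism, and let $g$ lift $f$ on the stages attached before $W$. For $w\in W$, choose $y$ with $\pi y=f(w)$. Then $gz(w)-dy$ is a cycle of the acyclic complex $\ker\pi$, so $y$ can be corrected to satisfy $dy=gz(w)$. We make this choice linear, average it over the symmetric groups, and apply Lemma 3.1. ∎

A related lift of the bar construction is given in [LPS25]. These resolutions are far from minimal.

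### 3.2. The transfer theorem

We now follow the inductive construction of minimal models [Mar96], using the cells above. There is one obstacle. A cell of arity $k$ brings generators $\partial_Sw$ in all higher arities. If one of them had to be killed at a later stage, the differential would acquire a linear part. The next lemma excludes this.

**Lemma 3.3.** *Let $\mathcal M=\mathcal T(\Lambda\oplus FW)$ be a cellular operad with decomposable differential. A cycle whose linear part has no component in $\Bbbk\ell\oplus W$ is decomposable.*

*Proof.* For $p\in I$, define $\kappa_p:E(I)\to E(I\setminus p)$ as follows. Using $E(2)=\Bbbk\ell\oplus FW(2)$, keep in $de$ only the two-vertex trees whose root vertex is labelled by $\ell$ and carries the leaf $p$. Write their sum as $\ell(p,\kappa_pe)$. By (3), we have $\kappa_p\ell_I=-\ell_{I\setminus p}$ for $|I|\ge3$.

Let $e\in FW$, and consider the identity $d\partial_qe=\partial_qde-\mathrm{ad}_qe$. The image of a generator under $\partial_q$ has no component on $\ell$. So a tree of $\partial_qde$ with root $\ell$ arises by applying $\partial_q$ to the upper vertex of a tree with root $\ell$. The only tree of $\mathrm{ad}_qe$ with root $\ell$ is $\ell(q,e)$. Hence
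$$\kappa_q\partial_qe=-e\ ,\qquad \kappa_p\partial_qe=\partial_q\kappa_pe\quad\text{for } p\ne q\ .$$
For $w\in W(I\setminus S)$, this gives
$$\kappa_p\partial_Sw=-\partial_{S\setminus p}w\quad\text{if }p\in S\ ,\qquad \kappa_p\partial_Sw\in\Lambda\oplus\bigoplus_{S'\supset S}\partial_{S'}W\quad\text{if }p\notin S\ .\tag{6}$$

Now let $e=c\,\ell_I+\sum_{S\ne\emptyset}\partial_Sw_S$ be the linear part of a cycle as in the statement. The differential of a decomposable element has at least three vertices. So the quadratic part of $de$ vanishes, and $\kappa_pe=0$ for all $p$.

Suppose that some $w_S$ is nonzero. Choose such an $S$ minimal for inclusion, and choose $p\in S$. By (6) and the minimality of $S$, the component of $\kappa_pe$ in $\partial_{S\setminus p}W(I\setminus S)$ is $-\partial_{S\setminus p}w_S\neq0$. This is a contradiction, so $e=c\,\ell_I$. Finally $c=0$: this holds by assumption when $|I|=2$, and it follows from $\kappa_pe=0$ when $|I|\ge3$. ∎

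**Theorem 3.4.** *Let $\mathcal O$ be a connected dg operad with a non-degenerate twisting procedure. Then $\mathcal O$ has a minimal model $\mathcal M\to\mathcal O$ such that $\mathcal M$ is cellular and the quasi-isomorphism commutes with the twisting procedures.*

*More generally, let $\mathcal O=\bigoplus_{n\ge0}\mathcal O^{(n)}$ be a weight graded dg operad with $H(\mathcal O^{(0)})=\Bbbk\,\mathrm{id}$, equipped with a non-degenerate twisting procedure for which $\ell$ and $\partial$ have weight $1$. Then it has a cellular resolution with decomposable differential and with generators of positive weight.*

*Proof.* The first statement is the special case where the weight is the arity minus one.

We construct morphisms $f_n:\mathcal M_n\to\mathcal O$ which are quasi-isomorphisms in weights $\le n$. Each $\mathcal M_n$ is cellular, has decomposable differential, and has cells of weights $1,\dots,n$. We start with $\mathcal M_0=\mathcal{SL}_\infty$.

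Let $K$ and $C$ be the kernel and the cokernel of $H(f_{n-1})$ in weight $n$. Attach $W_n=C\oplus sK$ in weight $n$, with the following equivariant choices.

- On $C$, put $z=0$ and let $\varphi$ pick representing cycles in $\mathcal O$.
- On $sK$, let $z$ pick representing cycles in $\mathcal M_{n-1}$, and let $\varphi$ pick primitives of their images.

The new generators $\partial_Sw$ with $S\neq\emptyset$ have weight $>n$. So nothing changes in weights $<n$, and $\mathcal M_n^{(n)}=\mathcal M_{n-1}^{(n)}\oplus W_n$. Hence $f_n$ is a quasi-isomorphism in weights $\le n$.

For $n=1$, we have $\mathcal M_0^{(1)}=\Bbbk\ell$, so $K=0$ by non-degeneracy. For $n\ge2$, the bracket $\ell$ and all earlier cells have weight $<n$, so the cycles $z(w)$ are decomposable by Lemma 3.3. The derivations $\partial_p$ preserve decomposable elements, and $R_S(w)$ is quadratic. By (5), the differential of $\mathcal M_n$ is decomposable.

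The union of the $\mathcal M_n$ is the required resolution. ∎

**Corollary 3.5.** *Every non-degenerate twisting procedure on a minimal operad is the gauge action of a unital extension, for a suitable choice of generators $E$. Moreover, there is a graded $\mathbb S$-module $W$ such that*
$$E(n)\cong\Bbbk\ell_n\oplus\bigoplus_{k=2}^n\mathrm{Ind}_{\mathbb S_k\times\mathbb S_{n-k}}^{\mathbb S_n}W(k)\ ,\qquad n\ge 2\ .$$

*Proof.* In this case, the quasi-isomorphism of Theorem 3.4 is an isomorphism. We conclude with Proposition 2.2. ∎

**Remark 3.6.** For $\mathcal M=\Omega\mathcal Q^*$, this decomposition is dual to the one found by Y.-H. Bao, Y. Ye and J. J. Zhang [BYZ20] for operads with a unital binary operation. A. Roig [Roi18] constructed minimal models for operads which themselves have a unit. Here, the unit is on the Koszul dual side.

**Remark 3.7.** Non-degeneracy is needed in Theorem 3.4. Let $\mathcal O$ be spanned by $\mathrm{id}$ and by symmetric elements $x\in\mathcal O(2)_3$, $y\in\mathcal O(3)_4$ and $dy$, with trivial compositions. Put $\ell=0$ and $\partial_px=dy$. The minimal model has no nonzero element of arity $3$ and degree $3$. So no quasi-isomorphism from it to $\mathcal O$ commutes with $\partial$.

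## 4. Twistable homotopy algebras

### 4.1. The general criterion

**Definition 4.1 (Twistable operad).** A dg operad is *twistable* when some dg operad quasi-isomorphic to it admits a non-degenerate twisting procedure.

By Proposition 1.6, allowing non-additive associative laws would give the same notion.

**Theorem 4.2.** *For any dg operad $\mathcal P$, the following conditions are equivalent.*

1. *$\mathcal P$ is twistable.*
2. *$\mathcal P$ is quasi-isomorphic to a cofibrant quasi-free operad with a non-trivial unital extension.*

*When $\mathcal P$ is connected, with minimal model $\mathcal P_\infty$, they are also equivalent to the following ones.*

3. *$\mathcal P_\infty$ admits a non-degenerate twisting procedure.*
4. *For a suitable choice of generators, $\mathcal P_\infty$ admits a non-trivial unital extension.*

*Proof.* Proposition 3.2 gives (1)⇒(2), and Theorem 3.4 gives (1)⇒(4). Proposition 2.2 gives (2)⇒(1) and (4)⇒(3). Finally, (3)⇒(1) holds by definition. ∎

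**Corollary 4.3.** *Let $\mathcal Q$ be a connected graded operad with finite-dimensional components. Then $\Omega\mathcal Q^*$ is twistable if and only if $\mathcal Q$ extends to an operad $\Bbbk u\oplus\mathcal Q$ with $\chi\ne0$.*

*Proof.* The condition is sufficient by Proposition 2.2. Conversely, $\Omega\mathcal Q^*$ is minimal, so Theorem 4.2 provides generators $E$ and a derivation $D$ with $D^2=0$. As $D$ has no linear part, its quadratic part also squares to zero. It is thus a non-trivial unital extension of $(\mathcal T(E),d_2)$, where $d_2$ is the quadratic part of $d$. Up to isomorphism, this last operad does not depend on the choice of generators, so it is $\Omega\mathcal Q^*$. ∎

### 4.2. Operads with zero differential

**Definition 4.4 (Inner bracket).** An *inner bracket* of a graded operad $\mathcal P$ is a symmetric element $\ell\in\mathcal P(2)$ of degree $-1$ such that $\mathrm{ad}_p\nu=0$ for all $\nu$.

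This says that $\ell(x,-)$ is a derivation of every $\mathcal P$-algebra. The condition is linear in $\ell$, and it is enough to check it on generators. Taking $\nu=\ell$ gives the Jacobi identity. The relevance of this condition for strict algebras is known from [DW15] and [DSV18, §4.3].

**Theorem 4.5.** *For an operad $\mathcal P$ with zero differential, the following conditions are equivalent.*

1. *$\mathcal P$ is twistable.*
2. *Some dg operad quasi-isomorphic to $\mathcal P$ carries series satisfying only (T1) and (T2), where $\Phi_2$ is not a boundary.*
3. *$\mathcal P$ has a nonzero inner bracket.*

*When $\mathcal P$ is connected, every nonzero inner bracket is the bracket of a twisting procedure on its minimal model.*

*Proof.* Clearly (1) implies (2). Under (2), Proposition 1.3 gives (I4), so $\mathrm{ad}_p$ vanishes in homology. This gives (3). Under (3), the pair $(\ell,\partial=0)$ is an infinitesimal twisting of $\mathcal P$, which gives (1). Theorem 3.4 lifts it to the minimal model. ∎

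**Theorem 4.6.** *Let $\mathcal P$ be a connected ordinary operad, with minimal model $\pi:\mathcal P_\infty\to\mathcal P$. Taking the bracket induces a bijection between*

- *the non-degenerate twisting procedures on $\mathcal P_\infty$, up to the automorphisms $g$ satisfying $\pi g=\pi$, and*
- *the nonzero inner brackets of $\mathcal P$.*

*Proof.* The map is well defined by (I4), and it is surjective by Theorem 4.5.

Let $(\ell,\partial)$ be any infinitesimal twisting of $\mathcal P_\infty$. The space $\partial_p\mathcal P_\infty(n)$ lies in degrees $\ge1-n$, while $\mathcal P(n+1)$ lies in degree $-n$. Hence $\pi\partial_p=0$. So $\pi$ is a morphism to $(\mathcal P,\ell,0)$, and it is a surjective quasi-isomorphism.

Now let $\partial$ and $\partial'$ have the same nonzero bracket. By Theorem 3.4, the operad $(\mathcal P_\infty,\ell,\partial)$ is cellular. Proposition 3.2 gives a morphism $g:(\mathcal P_\infty,\ell,\partial)\to(\mathcal P_\infty,\ell,\partial')$ with $\pi g=\pi$. It is a quasi-isomorphism between minimal operads, hence an isomorphism. ∎

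### 4.3. Quadratic operads

Let $\mathcal P=\mathcal P(V,R)$ be a homogeneous quadratic operad, with each $V(n)$ finite-dimensional. We allow unary generators and we do not assume Koszulness. Let $\mathcal Q=\mathcal T((sV)^*)/(R^\perp)$ be the weight-wise dual of the cooperad $\mathcal P^{\text{¡}}$. It is $\mathcal P^!$ up to suspension.

Given an $\mathbb S_2$-invariant degree $0$ linear form $\chi$ on the binary generators of $\mathcal Q$, the operad $u_\chi\mathcal Q$ is obtained by adjoining an arity $0$ element $u$. Its new relations are $\mu\circ_iu=\chi(\mu)\,\mathrm{id}$ for the binary generators, and $\mu\circ_iu=0$ for the other generators. Following [DSV18], $\mathcal Q$ is *extendable* when $\mathcal Q\to u_\chi\mathcal Q$ is injective for some $\chi\neq0$.

**Theorem 4.7.** *The following conditions are equivalent.*

1. *$\mathcal Q$ is extendable.*
2. *$\Omega\mathcal P^{\text{¡}}$ admits a twisting procedure whose bracket has a nonzero component in $V(2)$.*
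3. *$V(2)$ contains a nonzero inner bracket of $\mathcal P$.*

*When $V(1)=0$, the condition on the bracket in (2) is just non-degeneracy.*

*Proof.* The implication (1)⇒(2) is the theorem of [DSV18]. Indeed, $u_\chi\mathcal Q=\Bbbk u\oplus\mathcal Q$ dualises to a unital extension, and Proposition 2.2 applies.

Assume (2). Every $e\in V$ is a cycle of $\Omega\mathcal P^{\text{¡}}$, so $\mathrm{ad}_pe$ is a boundary by (I4). It therefore vanishes in $\mathcal P$. The weight $2$ part of this identity says that the component of $\ell$ in $V(2)$ is inner, which is (3).

Assume (3), and let $\chi$ be the evaluation on $s\ell$. The rules above define an operad structure on $\Bbbk u\oplus\mathcal T((sV)^*)$. Insertion of $u$ at a leaf $p$ maps weight $2$ to weight $1$. Its transpose is
$$se\longmapsto s\ell(p,se)+\sum_i se\circ_is\ell(p,i)\ ,$$
which is $s^2\,\mathrm{ad}_pe$ up to a global sign. Since $\mathrm{ad}_pe\in R$, insertion of $u$ annihilates $R^\perp$. So the ideal $(R^\perp)$ is stable under insertion of $u$, and $u_\chi\mathcal Q=\Bbbk u\oplus\mathcal Q$. ∎

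## 5. Examples

### 5.1. Varieties of algebras

Consider a variety of algebras with one binary product, defined by multilinear identities of any degrees. Its skew-symmetric binary operations are the multiples of the commutator. By Theorem 4.5, its homotopy algebras are twistable if and only if the commutator is nonzero and
$$[x,yz]=[x,y]z+y[x,z]\ .$$
By Theorem 4.6, the twisting procedure with this bracket is then unique up to an automorphism of the minimal model.

This covers all non-abelian varieties of Lie algebras, such as the nilpotent, solvable and Engel ones. It also covers all non-commutative varieties of associative algebras. No knowledge of their minimal models is needed.

On the other hand, homotopy Jordan algebras are not twistable, since the commutator vanishes. Homotopy alternative and Malcev algebras are not twistable, since the commutator does not satisfy the Jacobi identity. Finally, the non-extendability results of [DSV18], with Theorems 4.5 and 4.7, show that no model of the commutative, pre-Lie, dendriform or diassociative operad has a non-degenerate twisting procedure.

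### 5.2. A non-formal operad

**Theorem 5.1.** *There is a minimal operad $\mathcal M$ under $\mathcal{SL}_\infty$, with $\ell\ne0$, which has the following properties.*

1. *It is a retract, under $\mathcal{SL}_\infty$, of an operad with a twisting procedure.*
2. *It carries series satisfying (T1) and (T2) with $\Phi_k=\ell_k$. In particular, $\ell$ is an inner bracket of $H(\mathcal M)$.*
3. *It is not twistable, for any choice of bracket.*

By (1) and the functoriality of $\mathrm{Tw}$, the counit $\mathrm{Tw}\,\mathcal M\to\mathcal M$ has a section under $\mathcal{SL}_\infty$.

*Proof.* Let $\mathcal Q$ be the operad in degree $0$ generated by a commutative product $xy$, two skew-symmetric operations $[x,y]$ and $\{x,y\}$, and an operation $\tau$ of arity $4$ without symmetry. Its only relations are
$$\{\tau(x,y,z,w),v\}=[[x[z,w],y],v]\ ,\tag{7}$$
$$\{y[z,w],v\}=[[[z,w],y],v]\ ,\tag{8}$$
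$$\{[z,w],v\}=0\ .\tag{9}$$
We put $\mathcal M=\Omega\mathcal Q^*$.

(1) Let $\mathcal Q'$ have one more generator $\eta$ of arity $3$, and one more relation
$$\{\eta(x,z,w),v\}=0\ .\tag{10}$$
The natural map $\iota:\mathcal Q\to\mathcal Q'$ has the retraction $\rho:\eta\mapsto0$. Define
$$ux=xu=x\ ,\qquad \tau(u,y,z,w)=y[z,w]\ ,\qquad\tau(x,u,z,w)=\eta(x,z,w)\ ,\qquad\eta(u,z,w)=[z,w]\ ,$$
and let all the other insertions of $u$ into generators vanish. Insertions at two different inputs of a generator commute, so these rules adjoin $u$ to the free operad.

Putting $x=u$ in (7) gives (8), and putting $y=u$ in (7) gives (10). Putting $y=u$ in (8), or $x=u$ in (10), gives (9). All the other insertions give $0=0$. Hence $\Bbbk u\oplus\mathcal Q'$ is an operad, and $\mathcal M'=\Omega\mathcal Q'^*$ has a twisting procedure.

Up to sign, its brackets $\ell'_n$ are the linear forms $\nu\mapsto\nu(u,\dots,u)$. They vanish on the ideal of $\eta$, so $\ell_n'=\rho^*\ell_n$ with $\ell_n=\iota^*\ell'_n$. Thus $\rho^*$ and $\iota^*$ make $\mathcal M$ a retract of $\mathcal M'$ under $\mathcal{SL}_\infty$.

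(2) View an $\mathcal M$-algebra as an $\mathcal M'$-algebra through $\iota^*$, twist it, and restrict the result along $\rho^*$. Both maps preserve the $\ell_n$, so (T1) and (T2) hold. Proposition 1.3 gives (I4), so $\ell$ is inner in homology.

(3) Suppose that $\mathcal M$ is twistable. By Corollary 4.3, there is an operad $\Bbbk u\oplus\mathcal Q$ with $\chi\neq0$. The form $\chi$ vanishes on skew-symmetric operations, so after rescaling $u$ we have
$$ux=x\ ,\qquad [u,x]=\{u,x\}=0\ .$$
Consider the free algebra over this operad on an odd element $\varepsilon$ and an even element $v$. Let $\Delta$ be its odd derivation with $\Delta\varepsilon=u$ and $\Delta v=0$. Then $\Delta^2=0$. Put $r=[\varepsilon,\varepsilon]$ and $t=\tau(\varepsilon,\varepsilon,\varepsilon,\varepsilon)$. Evaluating (7) on $\varepsilon$ and applying $\Delta$ gives
$$\{\Delta t,v\}=\pm[[r,\varepsilon],v]\ .\tag{11}$$

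The element $\Delta t$ is cubic in $\varepsilon$. Since $\varepsilon\varepsilon=0$, it is a combination of monomials $\beta(\beta'(\varepsilon,\varepsilon),\varepsilon)$, where $\beta$ and $\beta'$ are binary generators and $\beta'$ is skew-symmetric. The derivation $\Delta$ kills such a monomial when $\beta$ is skew-symmetric, and sends it to $\beta'(\varepsilon,\varepsilon)$ when $\beta$ is the product. The elements $[\varepsilon,\varepsilon]$ and $\{\varepsilon,\varepsilon\}$ are linearly independent and $\Delta^2t=0$. So $\Delta t$ is a combination of monomials which do not involve the product.

In degree $3$ in $\varepsilon$ and degree $1$ in $v$, the relations are spanned by the instances of (8) and by the monomials containing $\{[-,-],-\}$. The monomials $\{\varepsilon r,v\}$ and $[[r,\varepsilon],v]$ occur in only one of these relations, namely
$$\{\varepsilon r,v\}=\pm[[r,\varepsilon],v]\ .$$
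So there is a linear form on this component which is nonzero on these two monomials and vanishes on all the others. It vanishes on the left-hand side of (11), but not on its right-hand side. This is a contradiction. ∎

## References

- [BYZ20] Y.-H. Bao, Y. Ye, J. J. Zhang, *Truncation of unitary operads*, Adv. Math. 372 (2020); arXiv:1805.11280.
- [dKW23] N. de Kleijn, F. Wierstra, *A Lie theoretic approach to the twisting procedure and Maurer–Cartan simplicial sets over arbitrary rings*, arXiv:2303.16706.
- [DSV18] V. Dotsenko, S. Shadrin, B. Vallette, *The twisting procedure*, arXiv:1810.02941.
- [DSV23] V. Dotsenko, S. Shadrin, B. Vallette, *Maurer–Cartan methods in deformation theory: the twisting procedure*, Cambridge University Press; arXiv:2212.11323.
- [DW15] V. Dolgushev, T. Willwacher, *Operadic twisting – with an application to Deligne's conjecture*, J. Pure Appl. Algebra 219 (2015); arXiv:1207.2180.
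- [LPS24] G. Laplante-Anfossi, A. Petr, V. Shende, *A universal characterization of the curved homotopy Lie and associative operads*, arXiv:2412.14851.
- [LPS25] G. Laplante-Anfossi, A. Petr, V. Shende, *Operadic twisting as an adjunction*, arXiv:2510.02229.
- [LV12] J.-L. Loday, B. Vallette, *Algebraic operads*, Springer, 2012.
- [Mar96] M. Markl, *Models for operads*, Comm. Algebra 24 (1996); arXiv:hep-th/9411208.
- [MSS02] M. Markl, S. Shnider, J. Stasheff, *Operads in algebra, topology and physics*, American Mathematical Society, 2002.
- [MV09] S. Merkulov, B. Vallette, *Deformation theory of representations of prop(erad)s I*, J. Reine Angew. Math. 634 (2009).
- [Roi18] A. Roig, *Up to homotopy algebras with strict units*, arXiv:1811.10460.
- [SSX22] S. Seol, M. Stiénon, P. Xu, *Dg manifolds, formal exponential maps and homotopy Lie algebras*, Comm. Math. Phys. 391 (2022); arXiv:2106.00812.
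- [Wil15] T. Willwacher, *M. Kontsevich's graph complex and the Grothendieck–Teichmüller Lie algebra*, Invent. Math. 200 (2015); arXiv:1009.1654.
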